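\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[The $(p,q)$-theorem under a forbidden homological minor]{A short proof of the $(p,q)$-theorem in spaces with a forbidden homological minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Goaoc, Holmsen and Pat\'akov\'a on families of subcomplexes of a space that excludes a complex $K$ as a homological minor. If the intersections in such a family have bounded Betti numbers in degrees below $\dim K$, then the fractional Helly theorem and the $(p,q)$-theorem hold from $q=\mu(K)+1$ on. Here $\mu(K)$ is the largest value of $\dim\sigma+\dim\tau$ over disjoint faces $\sigma,\tau$ of $K$.

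The proof is a single induction. Each step applies the pigeonhole principle to homotopy classes of chain maps, and then glues homotopic maps by a one-line formula. It needs no Ramsey theorem, no cubical complexes and no stair convexity, and it gives a polynomial bound in the underlying stepping-up theorem.
\end{abstract}

\maketitle

\section{Introduction}

Helly's theorem has two well-known robust versions. The fractional Helly theorem~\cite{KL} says that if a positive proportion of the $(d+1)$-tuples in a family of convex sets in $\RR^d$ intersect, then one point lies in a positive proportion of the sets. The $(p,q)$-theorem~\cite{AK} says that for $p\ge q\ge d+1$, a finite family of nonempty convex sets can be pierced by boundedly many points if it has the \emph{$(p,q)$-property}: any $p$ members include $q$ with a common point.

\subsection{Problem statement}

Goaoc, Holmsen and Pat\'akov\'a~\cite{GHP} extended both theorems to a general topological setting. Their proof encodes colorful subfamilies in a cubical grid, applies the Gallai--Witt theorem repeatedly to obtain a chain map on a subgrid, maps a simplicial complex into that subgrid using stair convexity, and concludes by hypergraph supersaturation. It also depends on a theorem of Pat\'akov\'a~\cite{Pat}, whose proof is a second Ramsey-type construction. Later work~\cite{ABG} builds on this argument, and the recent survey~\cite{PP} calls it ``very involved''. We know of no other proof. Our purpose is to replace both constructions by one elementary induction.

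\subsection{Our setting}

Complexes are finite and simplicial, faces are nonempty, and coefficients are in $\ZZ_2$. Families are finite and may have repeated members. Throughout, $K$ is a complex of positive dimension with $n$ vertices, $b$ is a positive integer, and
\[
\mu(K)=\max\{\dim\sigma+\dim\tau:\ \sigma,\tau\in K,\ \sigma\cap\tau=\emptyset\}.
\]

\subsubsection*{Homological minors}
A chain map $f\colon C_\bullet(K)\to C_\bullet(X)$ is \emph{nontrivial} if it sends each vertex to a sum of an odd number of vertices. Two chains \emph{overlap} if a simplex of one shares a vertex with a simplex of the other. We call $K$ a \emph{forbidden homological minor} of the complex $X$ if every nontrivial chain map $C_\bullet(K)\to C_\bullet(X)$ sends some two disjoint faces to overlapping chains~\cite{Wag,GPPTW}. For instance, $K_5$ is forbidden in a triangulated disk, and $\mu(K_5)=2$.

\subsubsection*{$(K,b)$-free covers}
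For a family $\FF$ of subcomplexes of $X$, let $\FF^\cap$ consist of the intersections of its nonempty subfamilies. Following~\cite{GHP}, $\FF$ is a \emph{$(K,b)$-free cover} if $K$ is a forbidden homological minor of $X$ and $\tilde\beta_j(Z)<b$ for all $Z\in\FF^\cap$ and $0\le j<\dim K$. The unreduced Betti numbers then satisfy $\beta_j(Z)\le b$ in the same range. Any family of members of $\FF^\cap$ is again a $(K,b)$-free cover.

\subsection{Main results}

We prove the three main theorems of~\cite{GHP}.

\begin{theorem}[$(p,q)$-theorem]\label{t:pq}
Let $p\ge q>\mu(K)$ and $q\ge2$. Every $(K,b)$-free cover with nonempty members and the $(p,q)$-property can be pierced by a number of vertices that depends only on $p$, $q$, $K$ and $b$.
\end{theorem}

The condition $q\ge 2$ is not written in~\cite{GHP}. It is automatic unless $K$ is a single edge, and in that case it is necessary. Indeed, an edge is a forbidden minor of a set of isolated points, and the singletons of that set form a $(K,1)$-free cover with the $(1,1)$-property. The same comment applies to the condition $m\ge2$ below.

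Let $\FF$ have $N$ members. Write $\pi_m(\FF)$ for the number of its intersecting $m$-element subfamilies, and $\rho_m(\FF)$ for the probability that $m$ independent, uniformly random members intersect. The $m$ draws involve a repetition with probability at most $\binom m2/N$, so for $N\ge m$,
\begin{equation}\label{e:rho}
\Bigl|\rho_m(\FF)-\pi_m(\FF)\big/\tbinom Nm\Bigr|\le\tbinom m2\big/N .
\end{equation}

\begin{theorem}[Stepping-up theorem]\label{t:step}
Let $m>\mu(K)$ and $m\ge2$. There is a constant $C=C(K,m)$ such that every nonempty $(K,b)$-free cover $\FF$ satisfies
\[
\rho_{m+1}(\FF)\ \ge\ 2^{-Cb}\,\rho_m(\FF)^{(n+1)^m}.
\]
\end{theorem}

By~\eqref{e:rho}, if $\pi_m(\FF)\ge\delta\binom Nm$ and $N$ is large, then $\pi_{m+1}(\FF)\ge\gamma\binom N{m+1}$ for some $\gamma=\gamma(\delta,b,m,K)>0$. This is the form given in~\cite{GHP}.

\begin{theorem}[Fractional Helly theorem]\label{t:fh}
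Let $m>\mu(K)$, $m\ge2$ and $\alpha>0$. There is $\beta=\beta(\alpha,b,m,K)>0$ such that if a $(K,b)$-free cover $\FF$ has $N\ge m$ members and $\pi_m(\FF)\ge\alpha\binom Nm$, then some vertex lies in at least $\beta N$ members.
\end{theorem}

Our proof of Theorem~\ref{t:step} uses only the Mayer--Vietoris sequence and Jensen's inequality. To deduce Theorems~\ref{t:pq} and~\ref{t:fh} we quote two results on abstract set systems, by Holmsen and Lee~\cite{HL} and by Alon, Kalai, Matou\v sek and Meshulam~\cite{AKMM}. The original proof relies on both of them as well.

\section{Proof outline}

\subsection{The case of graphs}

Suppose that $K$ is a graph on $[n]=\{1,\dots,n\}$, and think of chain maps as drawings. We look for an array of members of $\FF$, with $m$ columns and one row per vertex, together with a drawing of $K$ such that
\begin{itemize}
\item each vertex $v$ lies in all $m$ sets of row $v$, and
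\item each point of an edge $uv$ lies in at least $m-1$ sets of rows $u$ and $v$.
\end{itemize}
For $K=K_5$ and $m=3$, a crossing of two disjoint edges then lies in $2+2=4$ sets. In this way intersecting triples produce intersecting quadruples.

We build the array one column at a time. Suppose that one array with $m-1$ columns admits such a drawing inside each of many members $S$ of $\FF$. The intersection $Y_u$ of row $u$ has at most $b$ components. By the pigeonhole principle, there are members $S_1,\dots,S_n$ with drawings $f_1,\dots,f_n$ such that, for each $u$, the points $f_1(u),\dots,f_n(u)$ lie in one component of $Y_u$.

Append $S_v$ to row $v$ and place the vertex $v$ at $f_v(v)$. For $u<v$, draw the edge $uv$ by walking inside $Y_u$ from $f_u(u)$ to $f_v(u)$ and then following $f_v(uv)$. The first piece lies in the $m-1$ old sets of row $u$. The second lies in $m-2$ old sets and in $S_v$. So the new drawing has the required properties.

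\subsection{The general case}

In higher dimension, components are replaced by chain homotopy classes. Section~\ref{s:glue} counts these classes and glues homotopic maps. Section~\ref{s:arrays} carries out the induction for a random array, which gives the density statement directly. Section~\ref{s:wrap} deduces the three theorems.

Several ideas are borrowed. Forcing an intersection through a constrained map of a non-embeddable complex goes back to Matou\v sek~\cite{Mat}, and to Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner~\cite{GPPTW} for chain maps. The constraint that a $k$-face lie in $m-k$ sets, and the resulting count $2m-\mu(K)$, come from~\cite{GHP}. Our gluing formula parallels the recursion for the stair convex chains of~\cite{GHP}, which are modeled on~\cite{BMN}. Lemma~\ref{l:types} is a counting version of the acyclic carrier theorem~\cite[\S13]{Mun}. The averaging follows Erd\H os's argument for finding complete partite hypergraphs~\cite{Erd}. The new point is to apply the pigeonhole principle to whole chain maps, one column at a time.

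\section{Gluing chain maps}\label{s:glue}

Let $L$ be a complex of positive dimension with vertex set $[\ell]$ and with $|L|$ faces. We will take $L=K$, except in one boundary case.

A \emph{carrier} $Y$ assigns to each face $\sigma\in L$ a subcomplex $Y_\sigma\subseteq X$, so that $Y_\tau\subseteq Y_\sigma$ whenever $\tau\subseteq\sigma$. A linear map $C_\bullet(L)\to C_\bullet(X)$ is \emph{carried by $Y$} if it sends each face $\sigma$ into $C_\bullet(Y_\sigma)$. A \emph{homotopy} is a linear map $h\colon C_\bullet(L)\to C_{\bullet+1}(X)$. If $f$ is a chain map and $h$ is a homotopy, then $f+\partial h+h\partial$ is a chain map.

\subsection{Counting homotopy classes}

\begin{lemma}\label{l:types}
Let $Y$ be a carrier with $\beta_{\dim\sigma}(Y_\sigma)\le B$ whenever $\dim\sigma<\dim L$. To each chain map $f$ carried by $Y$ one can assign a homotopy $h_f$ carried by $Y$ so that, as $f$ varies, the maps $f+\partial h_f+h_f\partial$ have at most $2^{B|L|}$ different restrictions to the faces of dimension less than $\dim L$.
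\end{lemma}

We call this restriction the \emph{type} of $f$.

\begin{proof}
For each face $\sigma$ of dimension $k<\dim L$, fix a representative of every coset of $\partial C_{k+1}(Y_\sigma)$ in $C_k(Y_\sigma)$. Given $f$, we define $h=h_f$ in order of increasing dimension. When we reach such a face $\sigma$, the chain $f(\sigma)+h(\partial\sigma)$ is already defined and lies in $C_k(Y_\sigma)$. Choose $h(\sigma)\in C_{k+1}(Y_\sigma)$ so that
\[
g(\sigma):=f(\sigma)+h(\partial\sigma)+\partial h(\sigma)
\]
is the representative of its coset. On faces of top dimension put $h=0$.

Since $g=f+\partial h+h\partial$ is a chain map, the values of $g$ on lower-dimensional faces determine $\partial g(\sigma)$. The $k$-chains of $Y_\sigma$ with a prescribed boundary differ by cycles, so they form at most $2^{B}$ cosets. Hence, face after face, there are at most $2^B$ possibilities for $g(\sigma)$.
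\end{proof}

\subsection{The gluing lemma}

\begin{lemma}\label{l:glue}
In the setting of Lemma~\ref{l:types}, let $f_1,\dots,f_\ell$ be chain maps carried by $Y$, all of the same type. There is a chain map $f$ such that $f(v)=f_v(v)$ for every vertex $v$, and
\[
f(\sigma)\in f_v(\sigma)+C_\bullet(Y_{\sigma\setminus v})
\]
for every face $\sigma$ of positive dimension, where $v=\max\sigma$.
\end{lemma}

\begin{proof}
Write $h_v=h_{f_v}$ and $g_v=f_v+\partial h_v+h_v\partial$. Define
\[
g(\sigma)=g_{\max\sigma}(\sigma),\qquad h(\sigma)=h_{\max\sigma}(\sigma),\qquad f=g+\partial h+h\partial .
\]
The chain maps $g_v$ agree below the top dimension. Hence $g$ is a chain map, and so is $f$. If $v=\max\sigma$, then
\[
f(\sigma)=g_v(\sigma)+\partial h_v(\sigma)+h(\partial\sigma)=f_v(\sigma)+(h_v+h)(\partial\sigma).
\]
The last term vanishes when $\sigma$ is a vertex. Otherwise, $h$ and $h_v$ agree on the facets of $\sigma$ that contain $v$, so that term equals $(h_v+h)(\sigma\setminus v)\in C_\bullet(Y_{\sigma\setminus v})$.
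\end{proof}

\section{Constrained chain maps from random arrays}\label{s:arrays}

Let $\FF$ be a nonempty $(K,b)$-free cover in $X$, and assume that $\dim L\le\dim K$. Our carriers will be unions of members of $\FF^\cap$, so we first recall a standard bound.

\begin{lemma}\label{l:mv}
If $U$ is a union of $s$ members of $\FF^\cap$, then $\beta_j(U)\le(2^s-1)b$ for all $j<\dim K$.
\end{lemma}

\begin{proof}
This is clear for $s=0$. Otherwise write $U=U'\cup Z$, where $Z\in\FF^\cap$ and $U'$ is a union of $s-1$ members of $\FF^\cap$. Then $U'\cap Z$ is also such a union. By Mayer--Vietoris and induction,
\[
\beta_j(U)\le\beta_j(U')+\beta_j(Z)+\beta_{j-1}(U'\cap Z)\le 2(2^{s-1}-1)b+b.\qedhere
\]
\end{proof}

\subsection{Good arrays}

An \emph{$m$-array} is an $\ell\times m$ matrix $A=(A_{v,i})$ of members of $\FF$. For $\sigma\in L$, let $Y_\sigma(A)$ be the subcomplex formed by the simplices of $X$ that
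\begin{center}
belong to $A_{v,i}$ for at least $m-\dim\sigma$ positions $(v,i)\in\sigma\times[m]$.
\end{center}
Enlarging $\sigma$ adds positions and lowers the threshold, so this defines a carrier. We call $A$ \emph{good in} a subcomplex $Z\subseteq X$ if some nontrivial chain map is carried by $\sigma\mapsto Z\cap Y_\sigma(A)$.

All random members of $\FF$ below, including the entries of a random array, are uniform and independent. Put
\[
P_m(Z)=\Pr[Z\cap S_1\cap\dots\cap S_m\ne\emptyset],\qquad
Q_m(Z)=\Pr[\text{a random $m$-array is good in $Z$}].
\]
In particular, $P_m(X)=\rho_m(\FF)$.

\subsection{Good arrays are frequent}

\begin{proposition}\label{p:main}
For every $m\ge0$ there is a constant $C_m$, depending only on $L$ and $m$, such that
\[
Q_m(Z)\ \ge\ 2^{-C_mb}\,P_m(Z)^{\ell^m}
\]
for all $Z\in\FF^\cap$. If $m>\dim L$, this also holds for $Z=X$.
\end{proposition}

\begin{proof}
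We use induction on $m$. For $m=0$ every $Y_\sigma$ equals $X$. If $Z\neq\emptyset$, send all vertices of $L$ to one vertex of $Z$ and all other faces to $0$. This shows that $C_0=0$ works.

Let $m\ge1$. View a random $m$-array $A$ as an $(m-1)$-array $A'$ followed by a column $(S_1,\dots,S_\ell)$. Fix $A'$ for the moment, and consider the carrier $W_\sigma=Z\cap Y_\sigma(A')$.

\smallskip\noindent\emph{There are few types.}
Let $\dim\sigma<\dim L$. Then $W_\sigma$ is a union of at most $2^{\ell m}$ complexes, each the intersection of $Z$ with $\max(0,m-1-\dim\sigma)$ entries of $A'$. These complexes belong to $\FF^\cap$: either $Z$ does, or $Z=X$ and $m>\dim L$, in which case at least one entry takes part. By Lemmas~\ref{l:mv} and~\ref{l:types}, the chain maps carried by $W$ have at most $2^{Db}$ types, where $D=|L|\,2^{2^{\ell m}}$.

\smallskip\noindent\emph{Many last columns give a good array.}
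Let $\theta(A')$ be the proportion of members $S$ of $\FF$ such that $A'$ is good in $Z\cap S$. For each such $S$, fix a nontrivial chain map $f_S$ carried by $\sigma\mapsto W_\sigma\cap S$. These maps are all carried by $W$, so one type occurs for a proportion at least $2^{-Db}\theta(A')$ of the members of $\FF$. Thus, with probability at least $(2^{-Db}\theta(A'))^\ell$, the maps $f_{S_1},\dots,f_{S_\ell}$ are all defined and have the same type.

Suppose this happens, and glue them into a chain map $f$ by Lemma~\ref{l:glue}. Since $f(v)=f_{S_v}(v)$, the map $f$ is nontrivial. For a face $\sigma$ with $v=\max\sigma$, the chain $f(\sigma)$ lies in
\[
(W_\sigma\cap S_v)\ \cup\ W_{\sigma\setminus v},
\]
where the second part is omitted if $\sigma$ is a vertex. Count the entries of $A$ in the rows of $\sigma$ that contain a given simplex of this union. In the first part there are at least $(m-1-\dim\sigma)+1$ of them, and in the second at least $(m-1)-(\dim\sigma-1)$. Both numbers equal $m-\dim\sigma$. So $f(\sigma)$ lies in $Z\cap Y_\sigma(A)$, and $A$ is good in $Z$.

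\smallskip\noindent\emph{Averaging.}
Now let $A'$ be random. By the previous step and Jensen's inequality,
\[
Q_m(Z)\ \ge\ \EE_{A'}\bigl[(2^{-Db}\theta(A'))^\ell\bigr]\ \ge\ \bigl(2^{-Db}\,\EE_{A'}\,\theta(A')\bigr)^\ell .
\]
We have $Z\cap S\in\FF^\cap$ for every $S\in\FF$, and $\EE_S\,P_{m-1}(Z\cap S)=P_m(Z)$. So the induction hypothesis and Jensen's inequality give
\[
\EE_{A'}\,\theta(A')=\EE_S\,Q_{m-1}(Z\cap S)\ \ge\ 2^{-C_{m-1}b}\,P_m(Z)^{\ell^{m-1}} .
\]
The claim follows with $C_m=\ell(D+C_{m-1})$.
\end{proof}

\section{Wrapping up}\label{s:wrap}

\subsection{Stepping up}

\begin{proof}[Proof of Theorem~\ref{t:step}]
Suppose first that $\dim K<m$, and take $L=K$. By the definition of a forbidden minor:
\begin{itemize}
\item[$(*)$] every nontrivial chain map $C_\bullet(L)\to C_\bullet(X)$ sends some disjoint faces $\sigma,\tau$ with $\dim\sigma+\dim\tau\le\mu(K)$ to overlapping chains.
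\end{itemize}
Hence, if an $m$-array $A$ is good in $X$, then $Y_\sigma(A)$ and $Y_\tau(A)$ share a vertex for some such $\sigma$ and $\tau$. As $\sigma$ and $\tau$ use different rows, this vertex lies in the entries at no fewer than
\[
(m-\dim\sigma)+(m-\dim\tau)\ \ge\ 2m-\mu(K)\ \ge\ m+1
\]
positions. A union bound over sets of $m+1$ positions and Proposition~\ref{p:main} now give
\[
\binom{\ell m}{m+1}\,\rho_{m+1}(\FF)\ \ge\ Q_m(X)\ \ge\ 2^{-C_mb}\rho_m(\FF)^{\ell^m}.
\]
Since $\ell\le n+1$, the theorem holds with $C=C_m+\ell m$.

It remains to treat the boundary case $d:=\dim K\ge m$. Here $\mu(K)<d$, so no vertex of $K$ lies outside a given $d$-face. Thus $K$ is a $d$-simplex and $m=d\ge2$. Let $L$ be the cone with a new apex $a$ over the $(d-2)$-skeleton of $K$. It has $n+1$ vertices and dimension $d-1<m$, so the argument above applies once we check~$(*)$.

Define a chain map $\phi\colon C_\bullet(K)\to C_\bullet(L)$ that fixes the faces of dimension at most $d-2$, sends each $(d-1)$-face $\sigma$ to the cone $a*\partial\sigma$, and sends the $d$-face to $0$. Since $d\ge 2$, it fixes all vertices, and two disjoint faces $\sigma,\tau$ of $K$ cannot both have dimension $d-1$. Therefore every face in $\phi(\sigma)$ is disjoint from every face in $\phi(\tau)$. If $f\colon C_\bullet(L)\to C_\bullet(X)$ is a nontrivial chain map, then $f\phi(\sigma)$ and $f\phi(\tau)$ overlap for some disjoint $\sigma,\tau\in K$. So $f$ sends a face in $\phi(\sigma)$ and a face in $\phi(\tau)$ to overlapping chains, which proves~$(*)$.
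\end{proof}

\subsection{The fractional Helly theorem}

From here on, we identify a subcomplex with its vertex set, which does not change which subfamilies intersect. The \emph{hull} of a nonempty set of points is the intersection of the members of $\FF$ that contain it, or the whole ground set if there are none. The family $\FF$ has \emph{Radon number} at most $r$ if any $r$ points contain two disjoint nonempty subsets whose hulls intersect. Pat\'akov\'a~\cite{Pat} proved that $(K,b)$-free covers have bounded Radon number. This also follows quickly from stepping up.

\begin{corollary}\label{c:radon}
Every $(K,b)$-free cover $\FF$ has Radon number at most $2^{C'b}$, where $C'$ depends only on $K$.
\end{corollary}

\begin{proof}
Let $m=\max(2,\mu(K)+1)$ and $t\ge2$. Label $t^m$ given vertices by the elements of $[t]^m$, and let $H_{i,a}$ be the hull of those with $i$th coordinate $a$. Suppose that $H_{i,a}\cap H_{i,a'}=\emptyset$ whenever $a\ne a'$. Then no $H_{i,a}$ is the whole ground set. So these $mt$ hulls belong to $\FF^\cap$ and form a $(K,b)$-free cover $\HH$.

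Any $m$ of them with distinct indices $i$ intersect, so $\rho_m(\HH)\ge m!/m^m$. Among any $m+1$ of them two have the same index $i$, and these two intersect only if they are the same member. So $\rho_{m+1}(\HH)\le\binom{m+1}2/(mt)$. By Theorem~\ref{t:step}, this forces $t\le 2^{C''b}$ for some $C''=C''(K)$. For any larger $t$, two disjoint subsets of the $t^m$ vertices therefore have intersecting hulls.
\end{proof}

\begin{theorem*}[Holmsen and Lee~{\cite[Theorem~1.1]{HL}}]
For every $r\ge3$ there is an integer $M=M(r)$ with the following property. For every $\alpha\in(0,1)$ there is $\beta=\beta(\alpha,r)>0$ such that, if a family $\FF$ of $N\ge M$ sets has Radon number at most $r$ and $\pi_M(\FF)\ge\alpha\binom NM$, then at least $\beta N$ of its members have a common point.
\end{theorem*}

Repeated members are allowed here, since the proof in~\cite{HL} treats the members as labeled vertices of a hypergraph.

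\begin{proof}[Proof of Theorem~\ref{t:fh}]
Take $r\ge3$ from Corollary~\ref{c:radon} and let $M=M(r)$. If $N$ is large, then $\rho_m(\FF)\ge\alpha/2$ by~\eqref{e:rho}. If $M\le m$, then $\rho_M(\FF)\ge\rho_m(\FF)$. Otherwise apply Theorem~\ref{t:step} for $m,m+1,\dots,M-1$. In both cases $\rho_M(\FF)$ is at least a positive constant depending only on $\alpha,b,m,K$. By~\eqref{e:rho}, the Holmsen--Lee theorem applies as soon as $N\ge N_0(\alpha,b,m,K)$. For $N<N_0$ any $\beta\le1/N_0$ works, because some member is nonempty.
\end{proof}

\subsection{The $(p,q)$-theorem}

\begin{theorem*}[Alon, Kalai, Matou\v sek and Meshulam~{\cite[Theorems~8(i) and~9]{AKMM}}]
Let $p\ge q\ge2$, and let $\beta\colon(0,1)\to(0,1)$ be a function. Let $\FF$ be a finite family of nonempty sets with the $(p,q)$-property. Suppose that for every $\alpha\in(0,1)$ and every family $\HH$ of $N\ge q$ members of $\FF^\cap$, repetitions allowed, with $\pi_q(\HH)\ge\alpha\binom Nq$, some point lies in at least $\beta(\alpha)N$ members of $\HH$. Then $\FF$ can be pierced by a number of points that depends only on $p$, $q$ and the function $\beta$.
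\end{theorem*}

\begin{proof}[Proof of Theorem~\ref{t:pq}]
Every such family $\HH$ is a $(K,b)$-free cover. So Theorem~\ref{t:fh} with $m=q$ supplies a function $\beta$ that depends only on $q$, $K$ and $b$.
\end{proof}

\section{Discussion and outlook}

\subsubsection*{Colorful statements}
In~\cite{GHP}, stepping up is derived from a weak colorful Helly theorem, which bounds Betti numbers only for colorful subfamilies. Our argument bypasses that intermediate result and does not reprove it, because Lemma~\ref{l:mv} also involves intersections of entries from the same column.

\subsubsection*{Quantitative bounds}
The exponent in Theorem~\ref{t:step} does not depend on $b$, and the bound in Corollary~\ref{c:radon} is singly exponential in $b$. The bounds of~\cite{Pat,GHP} for general $K$ come from iterated Ramsey theorems. Polynomial bounds are known when only the zeroth Betti number may be nonzero, see~\cite{Patak,PP}. This suggests the following.

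\begin{question}
For fixed $K$, is the Radon number of $(K,b)$-free covers bounded by a polynomial in $b$?
\end{question}

\end{document}
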